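# A short proof of the measure equivalence classification of transvection-free right-angled Artin groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Horbez and Huang proved that measure equivalent transvection-free right-angled Artin groups have isomorphic extension graphs. They deduced that right-angled Artin groups with finite outer automorphism groups are measure equivalent only if they are isomorphic. We give a short, self-contained proof of both statements. Counting letters in shortest words produces random stochastic matrices between the two extension graphs, and we show that these converge to mutually inverse graph isomorphisms.

## 1. Introduction

Let $\Gamma$ be a finite simple graph, identified with its vertex set. The right-angled Artin group $A_\Gamma$ is generated by $\Gamma$, subject to the relations that adjacent vertices commute. Write $\mathrm{lk}(s)$ for the set of neighbours of $s$, and $\mathrm{st}(s)=\mathrm{lk}(s)\cup\{s\}$. The graph is *transvection-free* if $\mathrm{lk}(s)\not\subseteq \mathrm{st}(t)$ whenever $s\ne t$.

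The *extension graph* $\Gamma^e$ of Kim and Koberda [KK] has as vertices the conjugates of the generators, or equivalently the cyclic subgroups they generate. Two distinct vertices are adjacent when they commute.

A *coupling* of countable groups $G,H$ is a nonzero standard measure space $(\Omega,\mu)$ with commuting measure-preserving actions of $G$ and $H$ such that, after discarding an invariant null set,
$$\Omega=\bigsqcup_{h\in H}hX=\bigsqcup_{g\in G}gY$$
for some sets $X,Y$ of finite measure. The groups are *measure equivalent* if they have a coupling.

**Theorem A** ([HH1, Theorem 2]). *Let $\Gamma,\Lambda$ be transvection-free. If $G=A_\Gamma$ and $H=A_\Lambda$ are measure equivalent, then $\Gamma^e\cong\Lambda^e$. More precisely, every coupling carries a measurable family of graph isomorphisms $\theta_\omega:\Gamma^e\to\Lambda^e$ such that, almost everywhere,*
$$\theta_{gh\omega}(gvg^{-1})=h\,\theta_\omega(v)\,h^{-1}\qquad(g\in G,\ h\in H,\ v\in\Gamma^e).\tag{1}$$

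**Theorem B** ([HH1, Theorem 1]). *Two right-angled Artin groups with finite outer automorphism groups are measure equivalent if and only if they are isomorphic.*

### Previous work

The proof of Theorem A by Horbez and Huang follows Kida's strategy for mapping class groups [Ki]. It characterizes vertex stabilizers, and then adjacency, in terms of amenable and normal subgroupoids of a measured groupoid. It uses the regular and non-regular points of the Roller boundary, the barycenter map of [FLM], amenability of the boundary action, and Adams' argument [Ad]. Theorem B then follows from a theorem of Huang [Hu] on extension graphs.

Escalier and Horbez [EH] extended the classification to graph products. Their Corollary 9.4 contains Theorem A, and their proof also works by recognizing subgroupoids. See [HH2] for a further extension and [HI] for an analogue for von Neumann algebras. The proofs in [HH1] and [EH] are the only earlier proofs of Theorem A that I know.

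### What is new

The contribution is the proof, which also gives an explicit formula for $\theta_\omega$. It uses no groupoids, boundaries, amenable actions, cube complexes or structure theory of parabolic subgroups. Its only inputs are basic measure theory and the description of the centralizer of a generator. We also prove the result of Huang needed for Theorem B. The generalizations in [EH, HH2] and the variant for nonsingular groupoids in [HH1] are not treated.

Here is the idea. Given $v\in\Gamma^e$, the coupling turns $v^n$ into a long random element of $H$. The letters of this element define a probability vector on $\Lambda^e$. This gives random stochastic matrices $P_n$, and symmetrically $Q_m$, which are asymptotically equivariant. A one-line inequality on $\Gamma^e$ forces $Q_mP_n$ to be close to the identity, and likewise in the other order. It follows that both sequences converge and that their limits are mutually inverse. Mutually inverse stochastic matrices are bijections.

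Several ingredients adapt known ideas. The map $b$ in Lemma 1 is a version of the wall cocycle of [BJS, NR]. Lemma 2 is modelled on the proof that nonabelian free groups are not inner amenable [Ef]; compare [DTW]. Obtaining almost invariant vectors from commuting elements is in the spirit of the spectral gap arguments of Popa [Po] and Peterson [Pe]. The use of separating stars in Section 4 comes from [Hu].

The trivial group is measure equivalent only to finite groups, so we assume that all defining graphs are nonempty.

## 2. Two lemmas on right-angled Artin groups

Let $G=A_\Gamma$, with word metric $d$. For $S\subseteq\Gamma$, let $A_S$ be the subgroup generated by $S$. Killing the other generators defines a retraction $r_S:G\to A_S$. Since $r_Sr_T=r_{S\cap T}$, we have $A_S\cap A_T=A_{S\cap T}$. We use one classical fact [Se]:

> **(C)** The centralizer of a generator $s$ is $A_{\mathrm{st}(s)}$.

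Indeed, in the Bass–Serre tree of $G=A_{\mathrm{st}(s)}*_{A_{\mathrm{lk}(s)}}A_{\Gamma\setminus\{s\}}$, the element $s$ fixes no edge, as one sees by abelianizing. So it fixes exactly one vertex, and its centralizer fixes that vertex too.

We regard $\Gamma$ as an induced subgraph of $\Gamma^e$. The group $G$ acts on $\Gamma^e$ by $g\cdot u=gug^{-1}$, and on $\ell^1(\Gamma^e)$ by $g\delta_u=\delta_{g\cdot u}$. All norms in this paper are $\ell^1$ or $L^1$ norms. For $u\in\Gamma^e$ we use the following notation.

- $\mathrm{St}(u)$ is the set of vertices of $\Gamma^e$ that commute with $u$.
- The *type* $\bar u\in\Gamma$ is the generator conjugate to $u$. It is unique, by abelianizing.
- $R_u=\{g\in G: g\cdot\bar u=u\}$. By (C), this is a left coset of $A_{\mathrm{st}(\bar u)}$. Note that $R_{g\cdot u}=gR_u$.

If two generators $s,t$ commute, then so do $(\delta_s,s)$ and $(\delta_t,t)$ in $\ell^1(\Gamma^e)\rtimes G$. Hence there is a map $b:G\to\ell^1(\Gamma^e)$ with
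$$b(gg')=b(g)+g\,b(g'),\qquad b(s^{\pm1})=\pm\delta_s\quad(s\in\Gamma).$$

**Lemma 1.**

(a) *We have $\|b(g')-b(g)\|=d(g,g')$. If a shortest word for $g$ begins with $s^{\pm1}$, then $b(g)(s)\neq0$.*

(b) *If $g$ commutes with a generator $s$, then $b(g)$ is supported in $\mathrm{St}(s)$. If $g,g'\in R_u$, then $b(g')-b(g)$ is supported in $\mathrm{St}(u)$.*

(c) *Any two generators in the support of $b(g)$ commute.*

*Proof.* Given a word $g=s_1^{\varepsilon_1}\cdots s_l^{\varepsilon_l}$ with $\varepsilon_i=\pm1$, let $g_i$ be its prefix of length $i$. Call $u_i=g_{i-1}\cdot s_i=g_i\cdot s_i$ the *label* of the $i$-th letter. Then
$$b(g)=\sum_{i=1}^l\varepsilon_i\,\delta_{u_i}.\tag{2}$$

(a) Take a shortest word, and suppose that $u_i=u_j$ with $i<j$. Then $s_i=s_j$, and this generator commutes with the subword $g_i^{-1}g_{j-1}$ between the two letters. So $\varepsilon_i=\varepsilon_j$, since otherwise both letters could be deleted. Thus there is no cancellation in (2): the vector $b(g)$ has norm $l$ and support $\{u_1,\dots,u_l\}$. Now use $u_1=s_1$ and $b(g')-b(g)=g\,b(g^{-1}g')$.

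(b) For the first claim, use (C) to write $g$ as a word in $\mathrm{st}(s)$. All its labels commute with $s$. For the second claim, $g^{-1}g'$ commutes with $\bar u$, so $g\,b(g^{-1}g')$ is supported in $g\cdot\mathrm{St}(\bar u)=\mathrm{St}(u)$.

(c) Suppose that the labels $u_i=t$ and $u_j=s$ of a shortest word are generators, with $i<j$. Then $s_j=s$, so $g_{j-1}$ commutes with $s$. The support of $b(g_{j-1})$ contains $t$, and it lies in $\mathrm{St}(s)$ by (b). ∎

The next lemma is the only place where the proof of Theorem A uses transvection-freeness.

**Lemma 2.** *Let $\Gamma$ be transvection-free and let $v\in\Gamma$.*

(a) *The only vertex of $\Gamma^e$ that commutes with all of $\mathrm{lk}(v)$ is $v$.*

(b) *Every probability vector $\xi\in\ell^1(\Gamma^e)$ satisfies*
$$\|\xi-\delta_v\|\le\sum_{s\in \mathrm{lk}(v)}\|s\xi-\xi\|.$$

*Proof.* (a) Transvection-freeness says that $\bigcap_{s\in\mathrm{lk}(v)}\mathrm{st}(s)=\{v\}$. By (C), the centralizer of $\mathrm{lk}(v)$ is therefore $\langle v\rangle$. The only conjugate of a generator in $\langle v\rangle$ is $v$.

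(b) Let $s\in\Gamma$ and $u\in\Gamma^e\setminus\mathrm{St}(s)$. We view $u$ as an element of $G$ and evaluate $b(sus^{-1})=\delta_s+s\,b(u)-\delta_{(su)\cdot s}$ at $s$. Since $(su)\cdot s\ne s$, this gives
$$b(s\cdot u)(s)=b(u)(s)+1.$$
Put
$$W_s=\{u\notin\mathrm{St}(s):b(u)(s)\ge0\},\qquad Z_s=\{u\notin\mathrm{St}(s):b(u)(s)=0\}.$$
Then $W_s=Z_s\sqcup s\cdot W_s$, so
$$\xi(Z_s)=\xi(W_s)-\xi(s\cdot W_s)\le\tfrac12\|s\xi-\xi\|.$$
Since $\|\xi-\delta_v\|=2\,\xi(\Gamma^e\setminus\{v\})$, it suffices to show that the sets $Z_s$ with $s\in\mathrm{lk}(v)$ cover $\Gamma^e\setminus\{v\}$.

Let $u\neq v$. By (a), some $s\in\mathrm{lk}(v)$ does not commute with $u$. If $b(u)(s)=0$, then $u\in Z_s$. Otherwise $s$ lies in the support of $b(u)$. In that case use transvection-freeness to choose $t\in\mathrm{lk}(v)\setminus\mathrm{st}(s)$. By Lemma 1(b), $u$ does not commute with $t$. By Lemma 1(c), $b(u)(t)=0$. So $u\in Z_t$. ∎

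Conjugating (b), we obtain for every $v\in\Gamma^e$ a finite set $S_v\subseteq G$ of elements commuting with $v$ such that
$$\|\xi-\delta_v\|\le\sum_{g\in S_v}\|g\xi-\xi\|\quad\text{for every probability vector }\xi.\tag{3}$$

## 3. Proof of Theorem A

Fix a coupling $(\Omega,\mu)$, with $X,Y$ as in the introduction. We write $b$ for the map of Section 2 on either group. Put
$$E=L^1(\Omega;\ell^1(\Gamma^e)),\qquad F=L^1(\Omega;\ell^1(\Lambda^e)).$$
The group $G\times H$ acts on $\Gamma^e$ through $G$ and on $\Lambda^e$ through $H$. So it acts isometrically on $E$ and $F$, by $(\gamma f)(\gamma\omega)=\gamma(f(\omega))$. For an operator $T$ between these spaces, write $[\gamma,T]=\gamma T-T\gamma$.

A *kernel* $P:E\to F$ is given by probability vectors $P(\omega)\delta_v\in\ell^1(\Lambda^e)$, one for each $v\in\Gamma^e$, depending measurably on $\omega$. We extend $P(\omega)$ linearly and set $(Pf)(\omega)=P(\omega)f(\omega)$. Kernels $F\to E$ and $E\to E$ are defined in the same way.

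Kernels are contractions and act fibrewise. The functions $1_A\delta_v$, with $A$ contained in some $hX$, span a dense subspace of $E$. So, to show that a difference of kernels tends to zero on every $f\in E$, it suffices to test it on the functions $1_{hX}\delta_v$.

### Step 1. Asymptotically equivariant kernels

Let $\rho:\Omega\to H$ be measurable and $H$-equivariant, meaning that $\rho(h\omega)=h\rho(\omega)$. Define
$$D_n^\rho(\omega,v)=b(\rho(v^n\omega))-b(\rho(\omega)),\qquad P_n^\rho(\omega)\delta_v=\frac{|D_n^\rho(\omega,v)|}{\|D_n^\rho(\omega,v)\|},$$
where $|\cdot|$ is the entrywise absolute value. If $D_n^\rho(\omega,v)=0$, put $P_n^\rho(\omega)\delta_v=\delta_{\rho(\omega)\cdot w_0}$ for a fixed $w_0\in\Lambda$.

We have $D_n^\rho(h\omega,v)=hD_n^\rho(\omega,v)$ and $D_n^\rho(g\omega,g\cdot v)=D_n^{\rho\circ g}(\omega,v)$. Therefore
$$h^{-1}P_n^\rho\, h=P_n^\rho,\qquad g^{-1}P_n^\rho\, g=P_n^{\rho\circ g}\qquad(h\in H,\ g\in G).\tag{4}$$
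Let $\pi$ be the equivariant map given by $\pi(hx)=h$ for $x\in X$, and put $P_n=P_n^\pi$. Asymptotically, the choice of map does not matter.

**Lemma 3.** *For every $\rho$ as above, $P_n^\rho-P_n\to0$ strongly. Moreover, $\mu\{x\in X:D_n^\rho(x,v)=0\}\to0$ for each $v\in\Gamma^e$.*

*Proof.* Fix $v$. We first show that $\|D_n^\pi(x,v)\|\to\infty$ in measure on $X$.

If $A,A'\subseteq\Omega$ have finite measure, then $\mu(A\cap v^{-n}A')\to0$. Indeed, if both sets lie in finitely many $G$-translates of $Y$, the intersection is eventually empty because $v$ has infinite order. The general case follows by approximation. By Lemma 1(a),
$$\{x\in X:\|D_n^\pi(x,v)\|\le L\}=X\cap v^{-n}B_LX,$$
where $B_L$ is the ball of radius $L$ about $1$ in $H$. As $B_L$ is finite, the measure of this set tends to $0$.

Next, put $\kappa(\omega)=\|b(\rho(\omega))-b(\pi(\omega))\|$. Then
$$\|D_n^\rho(x,v)-D_n^\pi(x,v)\|\le\kappa(x)+\kappa(v^nx).$$
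The function $\kappa$ is finite and $H$-invariant, and $v^nX$ is a fundamental domain for $H$. So the distribution of $\kappa(v^nx)$ on $X$ does not depend on $n$.

Together these facts give $\|D_n^\rho-D_n^\pi\|/\|D_n^\pi\|\to0$ in measure on $X$, which implies the second assertion. For nonzero vectors $D,D'$ we have
$$\Big\|\frac{|D'|}{\|D'\|}-\frac{|D|}{\|D\|}\Big\|\le\frac{2\|D'-D\|}{\|D\|}.$$
Hence $(P_n^\rho-P_n)(1_X\delta_v)\to0$, by bounded convergence. By (4), the same holds for each $1_{hX}\delta_v$. ∎

By (4) and Lemma 3, applied to $\rho=\pi\circ g$, we have $[\gamma,P_n]\to0$ strongly for every $\gamma\in G\times H$. Exchanging the roles of the two groups gives kernels $Q_m:F\to E$ with $[\gamma,Q_m]\to0$ strongly.

### Step 2. The kernels are asymptotically inverse

Write $\operatorname{Lim}$ for $\limsup_{n\to\infty}\limsup_{m\to\infty}$, and abbreviate $T=Q_mP_n$. We claim that
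$$\operatorname{Lim}\|Q_mP_nf-f\|=0\qquad(f\in E).\tag{5}$$

For $\gamma\in G\times H$ and $f\in E$, we have $\|[\gamma,T]f\|\le\|[\gamma,Q_m]P_nf\|+\|[\gamma,P_n]f\|$. So Step 1 gives
$$\operatorname{Lim}\|[\gamma,T]f\|=0.\tag{6}$$

It suffices to prove (5) for $f=\mu(X)^{-1}1_{X'}\delta_v$, where $X'$ is an $H$-translate of $X$. Consider the probability vector $\xi=\int_\Omega Tf\,d\mu$, which depends on $m$ and $n$. Every probability vector $\eta$ satisfies $\|\eta-\delta_v\|=2(1-\eta(v))$. Hence
$$\|Tf-f\|=2(1-\xi(v))=\|\xi-\delta_v\|.$$
By (3), it is enough to show that $\operatorname{Lim}\|g\xi-\xi\|=0$ for each $g\in G$ commuting with $v$.

For $h\in H$, let $f_h$ be $f$ multiplied by the indicator function of $(gh)^{-1}X'$. Since $g\cdot v=v$, the function $ghf_h$ is $f$ multiplied by the indicator function of $ghX'$. As $h$ varies, each of these two families of sets partitions $\Omega$. Thus
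$$f=\sum_hf_h=\sum_h ghf_h,\qquad\sum_h\|f_h\|=1.$$
Invariance of $\mu$ gives $\int ghf'\,d\mu=g\int f'\,d\mu$ for all $f'\in E$. Therefore
$$\|g\xi-\xi\|=\Big\|\sum_h\int_\Omega(ghTf_h-Tghf_h)\,d\mu\Big\|\le\sum_h\|[gh,T]f_h\|.$$
Each term of the last sum has $\operatorname{Lim}$ equal to $0$, by (6). The $h$-th term is at most $2\|f_h\|$, so the tails of the sum are small uniformly in $m,n$. This proves (5).

By symmetry,
$$\limsup_{m\to\infty}\,\limsup_{k\to\infty}\|P_kQ_mf'-f'\|=0\qquad(f'\in F).\tag{7}$$

### Step 3. The kernels converge to bijections

Let $f\in E$. Since $P_k$ is a contraction,
$$\|P_kf-P_nf\|\le\|f-Q_mP_nf\|+\|P_kQ_m(P_nf)-P_nf\|.$$
Let $k\to\infty$ and then $m\to\infty$. By (7),
$$\limsup_k\|P_kf-P_nf\|\le\limsup_m\|f-Q_mP_nf\|.$$
By (5), the right side tends to $0$ as $n\to\infty$. So $(P_nf)$ is a Cauchy sequence.

Thus $P_n$ converges strongly to an operator $P$. This operator is a kernel, because $\omega\mapsto P_n(\omega)\delta_v$ converges in $L^1$ on each $hX$ and the probability vectors form a closed set. By Step 1, $P$ commutes with $G\times H$. Likewise $Q_m$ converges strongly to a kernel $Q$. By (5) and (7), $P(\omega)$ and $Q(\omega)$ are mutually inverse for almost every $\omega$.

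Fix such an $\omega$ and a vertex $v$, and let $p=P(\omega)\delta_v$. Then
$$\delta_v=\sum_w p(w)\,Q(\omega)\delta_w$$
is an average of probability vectors. So $Q(\omega)\delta_w=\delta_v$ whenever $p(w)>0$. Applying $P(\omega)$ gives $p=\delta_w$.

Hence $P(\omega)\delta_v=\delta_{\theta_\omega(v)}$ for a map $\theta_\omega:\Gamma^e\to\Lambda^e$ that depends measurably on $\omega$. In the same way $Q(\omega)$ is induced by a map, which is the inverse of $\theta_\omega$. Equation (1) says exactly that $P$ commutes with $G\times H$. After discarding an invariant null set, all of this holds for every $\omega$.

### Step 4. The bijections preserve adjacency

Let $u,v\in\Gamma^e$ commute. We compute $P$ using a map $\rho$ adapted to $u$. Choose $c_w\in R_w$ for each $w\in\Lambda^e$, and put $\rho(hx)=h\,c_{\theta_x(u)}$ for $x\in X$ and $h\in H$. Then $\rho$ is measurable and $H$-equivariant. By (1), $\rho(\omega)\in R_{\theta_\omega(u)}$ for all $\omega$.

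Since $v^n\cdot u=u$, equation (1) also gives $\theta_{v^n\omega}(u)=\theta_\omega(u)$. So $\rho(\omega)$ and $\rho(v^n\omega)$ both lie in $R_{\theta_\omega(u)}$. By Lemma 1(b), $D_n^\rho(\omega,v)$ is supported in $\mathrm{St}(\theta_\omega(u))$.

By Lemma 3 and Step 3, the vectors $|D_n^\rho(x,v)|/\|D_n^\rho(x,v)\|$ converge to $\delta_{\theta_x(v)}$ in measure on $X$. Hence $\theta_x(v)\in\mathrm{St}(\theta_x(u))$ for almost every $x\in X$. By (1), this holds almost everywhere on $\Omega$.

There are only countably many pairs $u,v$, so almost every $\theta_\omega$ sends commuting pairs to commuting pairs. By symmetry, so does its inverse. Thus $\theta_\omega$ is a graph isomorphism, and Theorem A is proved. ∎

**Remark.** The proof gives the following formula for $\theta$. Write $\pi(v^nx)$ as a shortest word. The proportion of its letters with label $\theta_x(v)$ tends to $1$ in measure on $X$.

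## 4. Proof of Theorem B

Say that $\Gamma$ has *no separating star* if $\Gamma\setminus\mathrm{st}(s)$ is connected for every $s$, counting the empty graph as connected.

If $\mathrm{Out}(A_\Gamma)$ is finite, then $\Gamma$ is transvection-free and has no separating star. We recall the standard argument. If $\mathrm{lk}(s)\subseteq\mathrm{st}(t)$ with $s\ne t$, then the automorphism $s\mapsto st$, fixing the other generators, has infinite order on the abelianization. If $a,a'$ lie in different components of $\Gamma\setminus\mathrm{st}(s)$, consider the automorphism that conjugates the component of $a$ by $s$ and fixes the other generators. Its $n$-th power sends $aa'$ to $s^nas^{-n}a'$. For $n\neq0$ these elements are not conjugate, as one sees in the free retract $A_{\{s,a,a'\}}$.

**Lemma 4.** *Let $\Gamma$ be a finite simple graph and let $u,u'\in\Gamma^e$.*

(a) *If $u,u'$ commute, then $R_u\cap R_{u'}\neq\emptyset$. In particular, their types commute.*

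(b) *If $R_u\cap R_{u'}=\emptyset$, then $u,u'$ lie in different components of $\Gamma^e\setminus\mathrm{St}(w)$ for some $w\in\Gamma^e$.*

(c) *If $\Gamma$ is transvection-free and has no separating star, then $\Gamma\setminus\mathrm{St}(w)$ is connected for every $w\in\Gamma^e$.*

*Proof.* (a) After conjugating, we may assume that $u$ is a generator. Let $r=r_{\mathrm{st}(u)}$, and write $u'=g\cdot t$ with $t\in\Gamma$. By (C), $u'=r(u')=r(g)r(t)r(g)^{-1}$. So $r(t)\ne1$, which means that $r(t)=t$. Hence $r(g)\in R_u\cap R_{u'}$.

(b) Choose $g\in R_u$ and $g'\in R_{u'}$ at minimal distance. After translating, we may assume that $g=1$. Then $g'\neq1$. Let $w^{\varepsilon}$, with $w\in\Gamma$, be the first letter of a shortest word for $g'$.

If $w$ commuted with $u$, we would have $w^\varepsilon\in R_u$. If $w$ commuted with $u'$, we would have $w^{-\varepsilon}g'\in R_{u'}$. Both contradict minimality, so $u,u'\notin\mathrm{St}(w)$.

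For $z\in\Gamma^e\setminus\mathrm{St}(w)$, put $\beta(z)=b(k)(w)$, where $k\in R_z$. By Lemma 1(b), this does not depend on $k$. By (a), $\beta$ takes the same value at adjacent vertices, so it is constant on components. But $\beta(u)=0$, while $\beta(u')=b(g')(w)\ne0$ by Lemma 1(a).

(c) Let $s=\bar w$. If $w=s$, the claim is the hypothesis, so assume $w\neq s$. By (a), $\Gamma\setminus\mathrm{St}(w)$ contains the connected graph $K=\Gamma\setminus\mathrm{st}(s)$. By transvection-freeness, every vertex of $\mathrm{lk}(s)$ has a neighbour in $K$. By Lemma 2(a), $s$ has a neighbour in $\mathrm{lk}(s)\setminus\mathrm{St}(w)$. So every vertex of $\Gamma\setminus\mathrm{St}(w)$ is joined to $K$ by a path in $\Gamma\setminus\mathrm{St}(w)$. ∎

Now let $A_\Gamma$ and $A_\Lambda$ be measure equivalent, with finite outer automorphism groups. Theorem A gives an isomorphism $\theta:\Gamma^e\to\Lambda^e$. Define $\phi:\Gamma\to\Lambda$ by letting $\phi(s)$ be the type of $\theta(s)$.

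Let $s,t\in\Gamma$. By Lemma 4(c), they never lie in different components of the complement of a star in $\Gamma^e$. The same is therefore true of $\theta(s),\theta(t)$ in $\Lambda^e$. By Lemma 4(b), there is $h\in R_{\theta(s)}\cap R_{\theta(t)}$. The graph isomorphism $z\mapsto h^{-1}\cdot\theta(z)$ sends $s,t$ to $\phi(s),\phi(t)$. So $\phi(s),\phi(t)$ are equal, or adjacent, exactly when $s,t$ are.

Thus $\phi$ embeds $\Gamma$ as an induced subgraph of $\Lambda$. By symmetry $|\Lambda|\le|\Gamma|$, so $\phi$ is an isomorphism and $A_\Gamma\cong A_\Lambda$. Conversely, isomorphic groups are measure equivalent. ∎
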